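\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Rank}{rank}
\DeclareMathOperator{\ord}{ord}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\cM}{\mathcal M}
\newcommand{\uC}{\underline{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The strong truncated Hamburger moment problem with arbitrary gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the strong truncated Hamburger moment problem in which the moments $\int x^a d\mu$ are prescribed for an arbitrary finite set $A$ of integers. Let $d$ be the size of $A$ minus the number of maximal runs of even numbers in $A$. We prove that every solvable problem has a solution with at most $d$ atoms, unless $A$ belongs to one of two explicit families, for which the optimal bound is $d+1$. The bound is optimal whenever any two gaps of odd length are separated by at least three prescribed moments. This determines the Carath\'eodory numbers of the curves $x^\ell y=1$ and $y=x^\ell$. For example, if $\ell\geq 4$ and $2k\geq \ell-2$, then in degree $2k$ the number for $x^\ell y=1$ is $k(\ell+1)-\lfloor(\ell-1)^2/4\rfloor$, while the known upper bound was $k(\ell+1)$. We also show that for general $A$ the optimal number is not determined by the parities of the exponents.
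\end{abstract}

\maketitle

\section{Introduction}

Let $A=\{a_1<\dots<a_N\}$, $N\geq 2$, be a set of integers and $\beta=(\beta_a)_{a\in A}$ a real sequence. The \textbf{strong truncated Hamburger moment problem (STHMP) with index set $A$} is the question whether some positive Borel measure $\mu$ on $\RR^*:=\RR\setminus\{0\}$ satisfies
\begin{equation}\label{moments}
\beta_a=\int x^a\,d\mu\qquad(a\in A).
\end{equation}
We then call $\mu$ an \textbf{$\RR^*$--representing measure} for $\beta$. If $a_1=0$ and $\RR^*$ is replaced by $\RR$, we get the \textbf{truncated Hamburger moment problem (THMP)} with index set $A$. The integers strictly between $a_i$ and $a_{i+1}$, if there are any, form a \textbf{gap} of length $a_{i+1}-a_i-1$.

By Richter's theorem \cite{Ric57}, a sequence with a representing measure has one with at most $N$ atoms. The \textbf{Carath\'eodory number} $C(A)$ is the least $r$ such that every solvable STHMP with index set $A$ has a solution with at most $r$ atoms. We write $C_\RR(A)$ for the corresponding number for the THMP.

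The \textbf{parity word} of $A$ has $\mathsf E$ or $\mathsf O$ in place $i$, according to whether $a_i$ is even or odd. A \textbf{repetition} is a pair $(a_i,a_{i+1})$ of equal parity, so repetitions correspond to gaps of odd length. Let $\omega(A)$ be their number. We say that $A$ is \textbf{alternating} if $\omega(A)=0$. Our main parameter is
\begin{equation}\label{def-d}
d(A):=N-\#\{\text{maximal runs of the letter $\mathsf E$ in the parity word of }A\}.
\end{equation}
Finally, we call $A$ \textbf{exceptional} if one of the following holds:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} $\omega(A)=0$ and at least one of $a_1,a_N$ is even.
\item\label{E2} $\omega(A)=1$, $N\geq 6$, both $a_1$ and $a_N$ are even, and neither of them belongs to the repetition.
\end{enumerate}
We put $\eps(A)=1$ if $A$ is exceptional and $\eps(A)=0$ otherwise.

For sequences without gaps, the THMP is solved in \cite{CF91} and the STHMP in \cite{Sim06,Zal22}. Rational and matricial generalizations are given in \cite{NZ24,ZZ25,ZZ26}. Zalar solved the THMP with one or two moments missing next to an end of the sequence \cite{Zal21}, and the STHMP of degree $(-2k_1,2k_2)$ with $\beta_{-2k_1+1}$ or $\beta_{2k_2-1}$ missing \cite{Zal22}. In the latter case $k_1+k_2$ atoms suffice, one fewer than without the gap. Carath\'eodory numbers for the THMP with gaps were studied by di Dio and Schm\"udgen \cite{DS18} and by di Dio and Kummer \cite[Section 3]{DK21}. The latter authors treat the case where $A$ is a numerical semigroup truncated at a large degree $2k$. Using Descartes' rule of signs they prove, in our notation, that
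$$2d(A)-k\leq C_\RR(A)\leq d(A)+1.$$

Sequences with many gaps arise from the bivariate \textbf{truncated moment problem (TMP)} on monomial curves. The curves $xy=1$, $y=x^3$ and $x^2y=1$ are treated in \cite{CF05}, \cite{Fia11} and \cite{Zal22}, respectively. For the TMP of degree $2k$, Zalar \cite{Zal24} obtained the upper bounds $k(\ell+1)$ on $x^\ell y=1$, $\ell\geq2$, and $k\ell$ on $y=x^\ell$, $\ell\geq3$, together with a solvability test by a linear matrix inequality. Bounds for more general curves can be found in \cite{BBS24,DK21,RS18,RT25}, and positive extensions of moment matrices on monomial curves are studied in \cite{NZZ26}.

In this article we allow any set of gaps. We prove that $C(A)\leq d(A)$ if $A$ is not exceptional and that $C(A)=d(A)+1$ if it is. The main difficulty is that a natural candidate for a small measure can lose mass to $0$ or to $\infty$. With one free moment this is sometimes unavoidable, which accounts for \ref{E2}. We show that with two free moments it can always be avoided. Next we prove lower bounds, which give
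\begin{equation}\label{exact}
C(A)=d(A)+\eps(A)
\end{equation}
under mild conditions on the gaps. These conditions hold for the curves $x^\ell y=1$ and $y=x^\ell$ in all degrees, and in large degree the exact values are smaller than the bounds of \cite{Zal24} by about $\ell^2/4$. One would like \eqref{exact}, or some other formula in terms of the parity word, to hold for all $A$. We prove that no such formula exists. For index sets outside the scope of \eqref{exact} we obtain two-sided estimates only.

\subsection{Reader's Guide}
Section \ref{S2} collects the facts on alternating index sets that we need. Section \ref{S3} contains the upper bound and the classification of the exceptional sets (see Theorems \ref{main} and \ref{main-R}). In Section \ref{S4} we prove the lower bounds (see Theorem \ref{lower}), apply them to curves (see Corollary \ref{curves}), and give two index sets with the same parity word and different Carath\'eodory numbers (see Theorem \ref{example}).

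\section{Preliminaries}\label{S2}

The results of this section belong to the classical theory of Chebyshev systems \cite{KS66,KN77}. We include proofs, because the points $0$ and $\infty$ require some care.

Let $S=\{\alpha_0<\dots<\alpha_m\}\subset\ZZ$, $m\geq1$, and $V_S:=\Span\{x^{\alpha_0},\dots,x^{\alpha_m}\}$. We identify sequences indexed by $S$ with linear functionals on $V_S$, and write $e_i(f)$ for the coefficient of $x^{\alpha_i}$ in $f$. We evaluate $f\in V_S$ on the circle $\TT:=\RR\cup\{\infty\}$ using the convention
$$f(0):=e_0(f),\qquad f(\infty):=e_m(f).$$
This convention is unchanged if $S$ is replaced by a subset with the same two ends.

For $f\neq0$ and $x\in\RR^*$, let $\ord_xf$ be the multiplicity of $x$ as a zero of $f$. Let $\ord_0f$ (resp.\ $\ord_\infty f$) be the number of elements of $S$ below the lowest (resp.\ above the highest) exponent occurring in $f$. A \textbf{divisor} is a finite formal sum $D=\sum_{x\in\TT}D(x)[x]$ with nonnegative integer coefficients, and $\deg D:=\sum_xD(x)$. We put
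$$W(D):=\{f\in V_S\colon f=0\text{ or }\ord_xf\geq D(x)\text{ for all }x\in\TT\}.$$

A \textbf{$\TT$--measure} is a finite sum $\sum_k\rho_k\delta_{x_k}$ with \textbf{atoms} $x_k\in\TT$ and \textbf{densities} $\rho_k>0$. It represents the functional $f\mapsto\sum_k\rho_kf(x_k)$. For a \textbf{signed} $\TT$--measure the densities may be negative. A $\TT$--measure is \textbf{proper} if neither $0$ nor $\infty$ is an atom. Note that an atom at $0$ affects only the first moment, and an atom at $\infty$ only the last.

\begin{proposition}\label{descartes}
Let $S$ be alternating and $0\neq f\in V_S$. Then:
\begin{enumerate}[(1)]
\item\label{D1} $\sum_{x\in\TT}\ord_xf\leq|S|-1$.
\item\label{D2} A nonzero signed $\TT$--measure annihilating $V_S$ has at least $|S|+1$ atoms.
\item\label{D3} $\dim W(D)=|S|-\deg D$ whenever $\deg D\leq|S|$.
\item\label{D4} If $f_n\to f$ in $V_S$ and $f_n$ has $r$ distinct zeros in $\TT$, all tending to $\xi$, then $\ord_\xi f\geq r$.
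\end{enumerate}
\end{proposition}

\begin{proof}
Two successive nonzero terms of $f$, with exponents $\alpha_i<\alpha_j$, produce one sign change in $f(x)$ and $f(-x)$ together if $j-i$ is odd, and at most two if $j-i$ is even. In both cases this is at most $j-i$, so Descartes' rule gives \ref{D1}. Hence the $|S|$ linear conditions imposed by a divisor of degree $|S|$ are independent, which gives \ref{D2} and \ref{D3}.

For $\xi\in\RR^*$, \ref{D4} follows from Rolle's theorem. The case $\xi=\infty$ reduces to $\xi=0$ by $x\mapsto1/x$. For $\xi=0$ we may assume that $\alpha_0=0$, so that $f_n(0)$ has its usual meaning. Then $e_0(f_n)\to0$ if $r\geq1$. Write $f_n'=x^{\alpha_1-1}g_n$. The derivative changes sign between any two zeros of $f_n$, and $\alpha_1-1$ is even. Hence $g_n$ has $r-1$ distinct zeros tending to $0$. The exponents $\alpha_i-\alpha_1$, $i\geq1$, of $g_n$ again alternate and start with $0$. By iteration, the first $r$ coefficients of $f_n$ tend to $0$.
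\end{proof}

Now let $S$ be any set with $\alpha_0$ and $\alpha_m$ even, and put $\kappa:=x^{\alpha_0}+x^{\alpha_m}$. Then $\kappa>0$ on $\TT$, and $f/\kappa$ is continuous on $\TT$ for all $f\in V_S$. So the functionals represented by $\TT$--measures form a closed convex cone $\cM_S$ with nonempty interior and with compact base $\{y\in\cM_S\colon y(\kappa)=1\}$. We will often use the following \textbf{compactness property}. Suppose that $y_n\to y$ and that $y_n$ is represented by a $\TT$--measure $\mu_n$ with at most $r$ atoms. Along a subsequence, the atoms $x_{k,n}$ and the numbers $\rho_{k,n}\kappa(x_{k,n})$ converge. Hence $y$ is represented by a $\TT$--measure with at most $r$ atoms, each of which is a limit of atoms of $\mu_n$.

\begin{proposition}\label{cone}
Let $S$ be alternating with even ends and $|S|=2d+1$. Then:
\begin{enumerate}[(1)]
\item\label{C1} A boundary point $y$ of $\cM_S$ is represented by a unique $\TT$--measure $\mu_y$, and $\mu_y$ has at most $d$ atoms.
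\item\label{C2} Every $\TT$--measure with at most $d$ atoms represents a boundary point.
\item\label{C3} For every $\xi\in\TT$, an interior point of $\cM_S$ is represented by a $(d+1)$--atomic $\TT$--measure with an atom at $\xi$. It is also represented by a proper $(d+1)$--atomic one.
\end{enumerate}
\end{proposition}

\begin{proof}
If $y$ is a boundary point, then $y(f)=0$ for some nonzero $f\geq0$. The lowest and highest exponents of $f$ are even, so all orders of $f$ are even and $f$ has at most $d$ zeros in $\TT$. Every $\TT$--measure representing $y$ is supported on them, and Proposition \ref{descartes}.\ref{D2} gives uniqueness.

Let $y$ be an interior point. Subtracting the largest multiple of $\delta_\xi$ that keeps $y$ in $\cM_S$, we see that $y$ has a representation with at most $d+1$ atoms, one of which is $\xi$. So there are infinitely many representations with at most $d+1$ atoms. The difference of two of them has at least $2d+2$ atoms. Therefore each of them has exactly $d+1$ atoms, which proves \ref{C2}, and their supports are pairwise disjoint. In particular, all but at most two are proper.
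\end{proof}

The \textbf{hull} $\widehat A$ of $A$ is obtained by adding $a_i+1$ for each repetition $(a_i,a_{i+1})$, adding $a_1-1$ if $a_1$ is odd, and adding $a_N+1$ if $a_N$ is odd. It is alternating with even ends. A run of $s$ even elements of $A$ gives rise to $s-1$ new odd elements, so $\widehat A$ has exactly $d(A)$ odd elements. Thus $|\widehat A|=2d(A)+1$. Counting the integers which $\widehat A$ omits, we also get
\begin{equation}\label{d-gaps}
d(A)=\Big\lceil\frac{a_N}2\Big\rceil-\Big\lfloor\frac{a_1}2\Big\rfloor-\sum_{i=1}^{N-1}\Big\lfloor\frac{a_{i+1}-a_i-1}2\Big\rfloor.
\end{equation}

\section{The STHMP and the THMP with arbitrary gaps}\label{S3}

In this section we prove the following two theorems. We write $M(p,q):=(\beta_{i+j})_{i,j=p}^q$.

\begin{theorem}\label{main}
Let $A=\{a_1<\dots<a_N\}\subset\ZZ$, $N\geq2$, and let $p,q$ be integers with $2p<a_1$ and $a_N<2q$. For a real sequence $\beta=(\beta_a)_{a\in A}$ the following are equivalent:
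\begin{enumerate}[(1)]
\item\label{M1} $\beta$ has an $\RR^*$--representing measure.
\item\label{M2} $\beta$ has an $\RR^*$--representing measure with at most $d(A)+\eps(A)$ atoms.
\item\label{M3} The unspecified entries of $M(p,q)$ can be chosen so that it is a positive semidefinite Hankel matrix with $\Rank M(p,q)\leq d(A)+\eps(A)$.
\item\label{M4} The unspecified entries of $M(p,q)$ can be chosen so that it is a positive semidefinite Hankel matrix.
\end{enumerate}
Moreover, if $A$ is exceptional, then $C(A)=d(A)+1$.
\end{theorem}

\begin{theorem}\label{main-R}
Let $a_1=0$. If $A$ is alternating and $a_N$ is even, then $C_\RR(A)=d(A)+1$. Otherwise $C_\RR(A)\leq d(A)$.
\end{theorem}

\begin{remark}
\begin{enumerate}[(1)]
\item The equivalence \ref{M1}$\Leftrightarrow$\ref{M4} is standard (compare \cite{Zal24}). The new content of Theorem \ref{main} is the number of atoms. We do not give a closed-form solvability test for general gaps, such as the one in \cite[Theorem 4.1]{Zal22}.
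\item Let $k_1,k_2\geq1$, $k=k_1+k_2\geq3$ and $I=\{-2k_1,\dots,2k_2\}$. Theorem \ref{main} gives $k+1$ atoms for $I$, and $k$ atoms if $-2k_1+1$ or $2k_2-1$ is removed. These are the bounds of \cite{Zal22}. If any other single inner index is removed, then \ref{E2} holds and $k+1$ atoms may still be needed. If any two inner indices are removed, then $k$ atoms suffice.
\end{enumerate}
\end{remark}

For the rest of this section we write $d=d(A)$, $\widehat A=\{\alpha_0<\dots<\alpha_{2d}\}$, $V=V_{\widehat A}$ and $\cM=\cM_{\widehat A}$.

\subsection{One free moment}
As in \cite{Zal21,Zal22}, we move a missing moment to the two ends of its admissible interval. If $0<j<2d$, then $e_j(\kappa)=0$. So a line with direction $e_j$ through an interior point of $\cM$ meets $\partial\cM$ in exactly two points.

\begin{proposition}\label{chord}
Let $0<j<2d$ and let $y',y''\in\partial\cM$ be distinct points with $y'-y''\in\RR e_j$. Then:
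\begin{enumerate}[(1)]
\item\label{H1} $\mu_{y'}$ and $\mu_{y''}$ have exactly $d$ atoms each, and their supports are disjoint.
\item\label{H2} If $j\in\{1,2d-1\}$ or $d\leq2$, then at least one of them is proper.
\end{enumerate}
\end{proposition}

\begin{proof}
For \ref{H1} it suffices to show that $\sigma:=\mu_{y'}-\mu_{y''}$ has at least $2d$ atoms. If $d=1$, this follows from $\sigma(\kappa)=0$. If $d\geq2$, we delete from $\widehat A$ the element $\alpha_j$ and a neighbour of it other than $\alpha_0,\alpha_{2d}$. An alternating set with $2d-1$ elements and the same ends remains, and Proposition \ref{descartes}.\ref{D2} applies.

Suppose that neither measure is proper. By \ref{H1}, one has an atom at $0$ and the other at $\infty$. If $d=1$, this contradicts $\sigma(x^{\alpha_0})=0$. If $d\geq2$, then the restriction of $\sigma$ to $\RR^*$ has exactly $2d-2$ atoms and annihilates $V_B$, where
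\begin{equation}\label{def-B}
B:=\{\alpha_1,\dots,\alpha_{2d-1}\}\setminus\{\alpha_j\}.
\end{equation}
For $j\in\{1,2d-1\}$ the set $B$ is alternating of size $2d-2$, contradicting Proposition \ref{descartes}.\ref{D2}. In the remaining case $d=j=2$ we get $\rho s^a=\rho't^a$ for two different odd exponents $a$, where $\rho,\rho'>0$ and $s,t\in\RR^*$ are distinct. But these equations force $s=t$.
\end{proof}

\begin{remark}
In Proposition \ref{chord}.\ref{H2} the other measure need not be proper. For $(\beta_{-2},\dots,\beta_2)=(1,x,1,1,2)$ the two ends are $x=0$ and $x=1$, and the latter gives $\delta_1+\delta_\infty$. Thus one of the two values $x_{0,\pm}$ in \cite[Theorem 4.1]{Zal22} may have to be discarded.
\end{remark}

\subsection{Two free moments}
The next proposition is the main step in the proof of Theorem \ref{main}.

\begin{proposition}\label{plane}
Let $y$ be an interior point of $\cM$ and let $0<i<j<2d$ with $j-i\geq2$. Then the plane $y+\Span\{e_i,e_j\}$ contains a point $z\in\partial\cM$ such that $\mu_z$ is proper.
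\end{proposition}

\begin{proof}
By Proposition \ref{chord}.\ref{H2} we may assume that $i\geq2$ and $j\leq2d-2$. In particular, $d\geq3$. The intersection $F$ of the plane with $\cM$ is a compact convex set of dimension two, and its relative boundary $\partial F$ lies in $\partial\cM$. The set
$$S:=\widehat A\setminus\{\alpha_i,\alpha_{i+1},\alpha_j,\alpha_{j+1}\}$$
is alternating, has $2d-3$ elements and contains $\alpha_0,\alpha_1,\alpha_{2d}$. All points of $F$ agree on $V_S$. By Proposition \ref{descartes}.\ref{D2},
\begin{equation}\label{many-atoms}
\mu_z-\mu_{z'}\text{ has at least $2d-2$ atoms for all distinct }z,z'\in\partial F.
\end{equation}

Assume that $\mu_z$ is not proper for any $z\in\partial F$. For $\zeta\in\{0,\infty\}$ let $Z_\zeta$ be the set of $z\in\partial F$ such that $\mu_z$ has at most $d-1$ atoms in $\TT\setminus\{\zeta\}$. By the assumption, $\partial F=Z_0\cup Z_\infty$. Both sets are closed, by the compactness property and the uniqueness of $\mu_z$. By Proposition \ref{chord}.\ref{H1},
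\begin{equation}\label{one-point}
\text{a line with direction $e_i$ or $e_j$ contains at most one point of each of }Z_0,\ Z_\infty.
\end{equation}
In particular, the two supporting lines of $F$ with direction $e_j$ touch $F$ in single points $c_+$ and $c_-$. Every chord of $F$ with direction $e_j$ strictly between these lines has one end in $Z_0$ and the other in $Z_\infty$. Letting such chords shrink to $c_\pm$, we obtain $c_\pm\in Z_0\cap Z_\infty$.

\medskip
\noindent\textbf{Claim 1.} For some $c\in\{c_+,c_-\}$, the atoms of $\mu_c$ are $0$ and $d-2$ distinct points $x_1,\dots,x_{d-2}\in\RR^*$.
\medskip

Let $c\in\{c_+,c_-\}$. Since $c\in Z_0\cap Z_\infty$, it follows from \eqref{one-point} that each of the lines $c+\RR e_i$ and $c+\RR e_j$ meets $\cM$ only in $c$. Separating them from the interior of $\cM$, we find nonzero nonnegative $f,g\in V$ with
$$c(f)=c(g)=0,\qquad e_i(f)=0,\qquad e_j(g)=0.$$
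If $f$ and $g$ were proportional, we would get $y(f)=c(f)=0$, which is impossible for an interior point. Both have order at least $2$ at each atom of $\mu_c$. So $\mu_c$ has at most $d-1$ atoms, by Proposition \ref{descartes}.\ref{D3}. Now \eqref{many-atoms} shows that $\mu_{c_+}$ and $\mu_{c_-}$ have exactly $d-1$ atoms each and disjoint supports. As neither is proper, one of them has an atom at $0$ and none at $\infty$. This proves Claim 1.

\medskip
\noindent\textbf{Claim 2.} There exist $\xi\in\TT$, $0\neq v\in\Span\{e_i,e_j\}$ and $0\neq Q\in V$ such that, for the divisor
$$D:=[0]+2[x_1]+\dots+2[x_{d-2}]+[\xi]$$
of degree $2d-2$, the following hold:
\begin{enumerate}[(a)]
\item\label{Qa} The orders of $Q$ are given exactly by $D+[0]+[\infty]$.
\item\label{Qb} $v$ annihilates $W(D)\subset V$.
\item\label{Qc} $v(xQ')=0$.
\end{enumerate}
\medskip

Take chords with direction $e_j$ shrinking to $c$, with ends $y_n'\in Z_0$ and $y_n''\in Z_\infty$. By Proposition \ref{chord}.\ref{H1} their measures $\mu_n',\mu_n''$ have $d$ atoms each and disjoint supports. Hence $0$ is an atom of $\mu_n'$ and $\infty$ is an atom of $\mu_n''$. In what follows we pass to subsequences freely. By the compactness property, the atoms of $\mu_n''$ tend to $0,x_1,\dots,x_{d-2},\infty$, and those of $\mu_n'$ tend to $0,x_1,\dots,x_{d-2},\xi$ for some $\xi\in\TT$. The point $\xi$ may coincide with one of the other limits.

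Let $Q_n\in V$ have norm one and vanish at the $2d$ atoms of $\mu_n'+\mu_n''$. Then $(y_n'-y_n'')(Q_n)=0$, so $e_j(Q_n)=0$. Let $Q:=\lim Q_n$. Then $e_j(Q)=0$, and \ref{Qa} follows from \ref{D1} and \ref{D4} of Proposition \ref{descartes}.

Let $v=v_ie_i+v_je_j$ be the limit of $(y_n'-c)/\|y_n'-c\|$. The measures $\mu_n'$ and $\mu_c$ share the atom $0$, so by \eqref{many-atoms} they have exactly $2d-2$ atoms together. The limits of these atoms, counted with multiplicity, form $D$. The elements of $V$ vanishing at these atoms form a $3$--dimensional space annihilated by $y_n'-c$. Taking limits of orthonormal bases and using Proposition \ref{descartes}.\ref{D4}, we see that $v$ annihilates a $3$--dimensional subspace of $W(D)$. Since $\dim W(D)=3$, \ref{Qb} follows.

Finally, $Q\in W(D)$ gives $0=v(Q)=v_ie_i(Q)$. Therefore
$$v(xQ')=\alpha_iv_ie_i(Q)+\alpha_jv_je_j(Q)=0,$$
which proves Claim 2.

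\medskip
It remains to derive a contradiction from Claim 2. We have $D(0)\leq2$, $D(\infty)\leq1$ and $\alpha_0,\alpha_1,\alpha_{2d}\in S$. So for $P\in V_S$ the conditions
\begin{equation}\label{end-conditions}
\ord_0P\geq D(0),\qquad\ord_\infty P\geq D(\infty)
\end{equation}
mean the same relative to $S$ as relative to $\widehat A$. Proposition \ref{descartes}.\ref{D1} for $S$ now gives $V_S\cap W(D)=\{0\}$. Both spaces lie in $\ker v$, and their dimensions add up to $2d$. Thus $\ker v=V_S\oplus W(D)$, and by \ref{Qc} we can write
$$xQ'=P+R,\qquad P\in V_S,\quad R\in W(D).$$
Since $xQ'$ and $R$ satisfy \eqref{end-conditions}, so does $P$. By \ref{Qa}, $R/Q$ has no poles in $\RR^*$. Hence near every zero $t\in\RR^*$ of $Q$ we have
\begin{equation}\label{residue}
\frac{P(x)}{Q(x)}=\frac{t\,D(t)}{x-t}+O(1).
\end{equation}
Such zeros exist because $d\geq3$, so $P\neq0$. By \eqref{residue}, $\ord_tP=D(t)-1$, and $P$ vanishes strictly between any two successive zeros of $Q$ of the same sign.

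Let $s\in\{1,2\}$ be the number of half-lines among $(-\infty,0)$, $(0,\infty)$ which contain a zero of $Q$. Together with \eqref{end-conditions}, the zeros just found contribute $\deg D-s=2d-2-s$ to the total order of $P$ relative to $S$. By Proposition \ref{descartes}.\ref{D1} this total is at most $2d-4$. It follows that $s=2$, that $P$ has no further zeros in $\RR^*$, and that $\ord_0P=D(0)$ relative to $S$.

Let $t_-<0<t_+$ be the zeros of $Q$ in $\RR^*$ nearest to $0$. Then $P/Q$ has constant sign on each of $(t_-,0)$ and $(0,t_+)$, and by \eqref{residue} it is negative on both. On the other hand, the lowest exponent of $P$ has the parity of $D(0)$, and that of $Q$ has the parity of $D(0)+1$. So $P/Q$ changes sign at $0$, a contradiction.
\end{proof}

\subsection{Proofs of Theorems \ref{main} and \ref{main-R}}

\begin{proof}[Proof of Theorem \ref{main}]
The implications \ref{M2}$\Rightarrow$\ref{M3}$\Rightarrow$\ref{M4} are clear. Assume \ref{M4} and let $S=\{2p,2p+1,\dots,2q\}$. Every nonnegative element of $V_S$ is a sum of squares of elements of $\Span\{x^p,\dots,x^q\}$. By duality, the completed sequence lies in the closed cone $\cM_S$. Deleting the atoms at $0$ and $\infty$ from a $\TT$--measure representing it does not change the moments indexed by $A$. This gives \ref{M1}.

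Next we prove \ref{M1}$\Rightarrow$\ref{M2}. By Richter's theorem, $\beta$ has a finitely atomic $\RR^*$--representing measure $\mu$. Let $y\in\cM$ be the functional it represents on $V$. If $y\in\partial\cM$, then $\mu$ has at most $d$ atoms. So let $y$ be an interior point. If $A$ is exceptional, we apply Proposition \ref{cone}.\ref{C3}. Otherwise one of the following cases occurs.

\medskip
\noindent\textbf{Case 1.} $a_1$ and $a_N$ are odd. Then $\alpha_0,\alpha_{2d}\notin A$. We apply Proposition \ref{cone}.\ref{C3} with $\xi=\infty$ and delete the atoms at $0$ and $\infty$.

\smallskip
\noindent\textbf{Case 2.} Exactly one of $a_1,a_N$ is odd and $\omega(A)\geq1$. Using $x\mapsto1/x$ we may assume that $a_N$ is odd. Choose $0<j<2d$ with $\alpha_j\notin A$. By Proposition \ref{chord}.\ref{H1}, the measure of one of the two boundary points on $y+\RR e_j$ has no atom at $0$. We delete its atom at $\infty$, if there is one.

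\smallskip
\noindent\textbf{Case 3.} $a_1$ and $a_N$ are even, $\omega(A)=1$ and \ref{E2} fails. Then $A=\widehat A\setminus\{\alpha_j\}$, where $j\in\{1,2d-1\}$ or $d\leq2$. We apply Proposition \ref{chord}.\ref{H2} to the boundary points on $y+\RR e_j$.

\smallskip
\noindent\textbf{Case 4.} $a_1$ and $a_N$ are even and $\omega(A)\geq2$. Choose $\alpha_i<\alpha_j$ in $\widehat A\setminus A$. An element of $A$ lies between them, so Proposition \ref{plane} applies.

\medskip
In each case we obtain a proper measure for $\beta$ with at most $d$ atoms.

It remains to prove the moreover part. By Proposition \ref{cone}, a $\TT$--measure with more than $d$ atoms represents an interior point of $\cM$, and the restriction of an interior point to $A$ has an $\RR^*$--representing measure.

Assume \ref{E1}. If both ends of $A$ are even, then $A=\widehat A$ and interior points need $d+1$ atoms. Otherwise we may assume that $A=\widehat A\setminus\{\alpha_{2d}\}$. Let $\mu$ be a $(d+1)$--atomic $\TT$--measure with atoms at $0$ and $\infty$, and let $\beta$ consist of its moments indexed by $A$. Suppose that a proper measure $\nu$ with at most $d$ atoms represents $\beta$. For a suitable $t\in\RR$, the signed measure $\mu-\nu+t\delta_\infty$ annihilates $V$. It has an atom at $0$ and at most $2d+1$ atoms in all, contradicting Proposition \ref{descartes}.\ref{D2}.

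Assume \ref{E2}. Then $A=\widehat A\setminus\{\alpha_j\}$ with $2\leq j\leq2d-2$ and $d\geq3$. The set $B$ in \eqref{def-B} has one repetition and $2d-4\geq2$ successive pairs of different parity. We use the well-known sharpness of Descartes' rule (see \cite{Gra99}). Let
$$g(x):=\sum_{b\in B}\pm\lambda^{-b^2}x^b,$$
where successive signs differ, except at one pair of different parity. For large $\lambda$ the term with exponent $b$ dominates at $x=\pm\lambda^{2b}$. Hence $g$ has $2d-4$ distinct positive and $2$ distinct negative zeros. Let $X$ consist of these zeros together with $0$ and $\infty$. Then $|X|=2d=\dim V_A$, and $g$, as an element of $V_A$, vanishes on $X$. So some nonzero signed $\TT$--measure $\sigma$ supported on $X$ annihilates $V_A$.

The set $S=A\setminus\{\alpha_{j+1}\}$ is alternating of size $2d-1$, so every point of $X$ is an atom of $\sigma$. Given two neighbouring points of $X$ on the circle, take $0\neq f\in V_S$ vanishing at the other $2d-2$ points. It has no further zeros, so it has the same sign at the two neighbours. Since $\sigma(f)=0$, the densities of $\sigma$ alternate in sign around the circle. Thus $\sigma=\mu'-\mu''$ for two $d$--atomic $\TT$--measures. As $X$ has an even number of points in $(0,\infty)$, one of them has an atom at $0$ and the other at $\infty$.

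Let $\beta$ consist of their common moments indexed by $A$. The measure $(\mu'+\mu'')/2$ represents an interior point $y$, so $\beta$ has an $\RR^*$--representing measure. A representing measure with at most $d$ atoms would give one of the two boundary points on $y+\RR e_j$. It would therefore equal $\mu'$ or $\mu''$, and neither is proper.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-R}]
Now $\alpha_0=0$, so $\delta_0$ is the usual Dirac measure and only $\infty$ has to be avoided. As above, it suffices to consider restrictions to $A$ of interior points $y$ of $\cM$. If $A=\widehat A$, the statement follows from Proposition \ref{cone}. If $a_N$ is odd, we apply Proposition \ref{cone}.\ref{C3} with $\xi=\infty$ and delete this atom. Otherwise $\alpha_j\notin A$ for some $0<j<2d$. By Proposition \ref{chord}.\ref{H1}, one of the boundary points on $y+\RR e_j$ has a measure without an atom at $\infty$.
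\end{proof}

\section{Lower bounds and the TMP with variety $x^\ell y=1$ or $y=x^\ell$}\label{S4}

To treat the STHMP and the THMP together, let $\uC(A)$ be the least $r$ such that every sequence with an $\RR^*$--representing measure is a \emph{limit} of sequences having one with at most $r$ atoms. Clearly $\uC(A)\leq C(A)$. If $a_1=0$, then also $\uC(A)\leq C_\RR(A)$, since an atom at $0$ can be moved slightly. Moreover, $\uC(-A)=\uC(A)$, and by Richter's theorem $\uC(A')\leq\uC(A)$ for $A'\subset A$.

Let $b(A)$ be the total number of occurrences of $\mathsf{EEE}$ and $\mathsf{EEOO}$ as blocks of successive letters in the parity word of $A$.

\begin{theorem}\label{lower}
Let $A=\{a_1<\dots<a_N\}\subset\ZZ$, $N\geq2$, and $d=d(A)$. Then:
\begin{enumerate}[(1)]
\item\label{L1} $\uC(A)\geq d-\min\{b(A),b(-A)\}$.
\item\label{L2} $\uC(A)\geq d$ if $a_1$ and $a_N$ are even, $\mathsf{OO}$ does not occur in the parity word, and $A$ has at least $\lfloor d/2\rfloor$ odd elements.
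\item\label{L3} $\uC(A)\geq N/2$.
\end{enumerate}
\end{theorem}

Part \ref{L3} is the usual dimension bound, and \ref{L2} uses zeros of a nonnegative polynomial as in \cite{DS18}. The proof of \ref{L1} separates scales, in the spirit of \cite{Gra99} and of Viro's patchworking. Together with Theorems \ref{main} and \ref{main-R} we obtain the following.

\begin{corollary}\label{sharp}
Assume that $b(A)=0$, or $b(-A)=0$, or $N\geq2d(A)-1$, or that the hypotheses of Theorem \ref{lower}.\ref{L2} hold. Then
$$C(A)=d(A)+\eps(A).$$
If in addition $a_1=0$, then $C_\RR(A)=d(A)+1$ when $A$ is alternating with $a_N$ even, and $C_\RR(A)=d(A)$ otherwise.
\end{corollary}

\begin{remark}\label{when}
We have $b(A)=0$ if any two gaps of odd length are separated by at least three elements of $A$, and also if only even moments are missing. We have $N\geq2d(A)-1$ if the ends of $A$ are even and at most two gaps have odd length. Gaps of even length are not restricted in any way by the first and the last of these conditions.
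\end{remark}

\subsection{Proof of Theorem \ref{lower}}
First we prove \ref{L1}. By symmetry it suffices to show that $\uC(A)\geq d-b(A)$. Deleting an even element from an occurrence of $\mathsf{EEE}$ or $\mathsf{EEOO}$ lowers both $d(A)$ and $b(A)$ by one. So we may assume that $b(A)=0$.

Let $m_1<\dots<m_r$ be the first elements of the maximal runs of even elements of $A$, and put $m_0=-\infty$, $m_{r+1}=\infty$. For $0\leq t\leq r$ let $B_t:=A\cap(m_t,m_{t+1})$. Then $\sum_t|B_t|=d$. Since $b(A)=0$, either $B_t$ consists of odd numbers, or $t\geq1$ and its parity word is $\mathsf E$ or $\mathsf{EO}$. In the second case let $\mu_t:=\delta_1+\delta_{-1}$. In the first case let $\mu_t$ be a proper measure whose moments indexed by $B_t$ are $1,-1,1,\dots$. It exists because $\delta_{-x}=-\delta_x$ on odd powers, so that every sequence indexed by $B_t$ has a representing measure.

For $\lambda>1$ let $T_t$ be the operation which multiplies the atoms of a measure by $\lambda^t$ and its densities by $\lambda^{-m_1-\dots-m_t}$. It multiplies the moment of order $a$ by $\lambda^{h_t(a)}$, where
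$$h_t(a):=(a-m_1)+\dots+(a-m_t).$$
For $m_t\leq a\leq m_{t+1}$ and $u\neq t$ we have $h_u(a)\leq h_t(a)$, with strict inequality if $a\in B_t$.

Suppose that $\uC(A)<d$. For each $\lambda$ choose a proper measure $\nu_\lambda$ with fewer than $d$ atoms whose moment of order $a\in A$ is within $\lambda^{-1}\min_t\lambda^{h_t(a)}$ of that of $\sum_tT_t\mu_t$. As $\lambda\to\infty$, the moments of $T_t^{-1}\nu_\lambda$ indexed by $B_t$ tend to those of $\mu_t$. Its moments of the even orders $m_t$ (if $t\geq1$) and $m_{t+1}$ (if $t<r$) stay bounded.

We pass to a sequence $\lambda\to\infty$ along which the number of atoms is constant and, for each atom $x=x(\lambda)$ of $\nu_\lambda$ and each $t$, the limit $L_t(x):=\lim|x|\lambda^{-t}\in[0,\infty]$ exists. We say that $x$ has \textbf{level} $t$ if
$$\big(L_t(x)>0\text{ or }t=0\big)\quad\text{and}\quad\big(L_t(x)<\infty\text{ or }t=r\big).$$
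An atom has at most one level. So the following claim gives a contradiction.

\medskip
\noindent\textbf{Claim.} At least $|B_t|$ atoms have level $t$.
\medskip

Let $\rho\delta_z$ be a term of $T_t^{-1}\nu_\lambda$ coming from an atom which does not have level $t$. Then either $z\to0$ and $\rho z^{m_t}$ is bounded, or $|z|\to\infty$ and $\rho z^{m_{t+1}}$ is bounded. In both cases $\rho z^a\to0$ for $a\in B_t$. Hence the terms $\rho_k\delta_{z_k}$ of level $t$ satisfy
$$\sum_k\rho_kz_k^a\longrightarrow\int x^ad\mu_t\qquad(a\in B_t).$$
In particular, there is at least one such term if $B_t\neq\emptyset$. If $B_t$ consists of odd numbers, then the exponential sum $a\mapsto\sum_k\rho_k\operatorname{sgn}(z_k)|z_k|^a$ eventually has at least $|B_t|-1$ sign changes, so it has at least $|B_t|$ terms. If $B_t=\{a<a'\}$ has parity word $\mathsf{EO}$, then a single term would satisfy $\rho z^a\to2$ and $\rho z^{a'}\to0$. This gives $z\to0$, which is impossible at a level $t\geq1$. The Claim and \ref{L1} follow.

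Next we prove \ref{L2}. Here $A$ has exactly $d+1$ even elements. Let $m=\lfloor d/2\rfloor$ and consider the $d$--atomic $\TT$--measure
$$\mu:=\sum_{k=1}^m(\delta_k+\delta_{-k})+(d-2m)\delta_\infty.$$
Let $f\neq0$ be a combination of the first $2m+1$ even powers in $V_A$ with double zeros at $1,\dots,m$. By Descartes' rule, these zeros are exactly double, there are no other positive zeros, and all $2m+1$ coefficients are nonzero. So $f$ or $-f$ is nonnegative, and its zeros in $\TT$ are exactly the atoms of $\mu$. Any $\TT$--measure with the same moments as $\mu$ is thus supported on these atoms. The sums of its densities at $\pm k$ are determined by the first $m$ even moments, their differences by $m$ odd moments, and the density at $\infty$ by the last moment. Hence it equals $\mu$. The moment sequence of $\mu$ is a limit of moment sequences of proper measures. If $\uC(A)<d$, the compactness property would give a representation of it with fewer than $d$ atoms, a contradiction.

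Finally, the moment sequences of proper measures with at most $r$ atoms form a semialgebraic set of dimension at most $2r$. Its closure has empty interior if $2r<N$, which gives \ref{L3}.\qed

\subsection{The TMP with variety $x^\ell y=1$ or $y=x^\ell$}
For a curve $K\subset\RR^2$ let $C_n(K)$ be the least $r$ with the following property: if $(\beta_{i,j})_{i+j\leq n}$ is the sequence of moments $\int x^iy^jd\mu$ of a positive measure on $K$, then it is also that of a positive measure on $K$ with at most $r$ atoms. Put
$$s(\ell,n):=\sum_{m=1}^{\min\{n,\ell-1\}}\Big\lfloor\frac{\ell-m}2\Big\rfloor,\qquad\text{so that}\quad s(\ell,n)=\Big\lfloor\frac{(\ell-1)^2}4\Big\rfloor\quad\text{for }n\geq\ell-2.$$

\begin{corollary}\label{curves}
Let $n\geq2$.
\begin{enumerate}[(1)]
\item\label{K1} If $K$ is the curve $x^\ell y=1$, $\ell\geq1$, then
$$C_n(K)=\Big\lceil\frac{\ell n}2\Big\rceil+\Big\lceil\frac n2\Big\rceil-s(\ell,n)+\eps.$$
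Here $\eps=1$ if $n$ is even and $\ell\in\{1,3\}$, or if $n=2$ and $\ell$ is odd. In all other cases $\eps=0$.
\item\label{K2} If $K$ is the curve $y=x^\ell$, $\ell\geq3$, then
$$C_n(K)=\Big\lceil\frac{\ell n}2\Big\rceil-s(\ell-1,n).$$
\end{enumerate}
\end{corollary}

\begin{proof}
We use the reduction to one variable from \cite{Zal22,Zal24}. In \ref{K1}, the map $x\mapsto(x,x^{-\ell})$ identifies measures on $\RR^*$ with measures on $K$, and $\beta_{i,j}$ becomes the moment of order $i-\ell j$. Hence $C_n(K)=C(A)$ for $A=I(\ell,n)-\ell n$, where
$$I(\ell,n):=\bigcup_{m=0}^n\{\ell m,\ell m+1,\dots,\ell m+m\}.$$
For $1\leq m\leq\min\{n,\ell-1\}$, the $m$--th block of this union is preceded by a gap of length $\ell-m$, and there are no other gaps. So two gaps of odd length are separated by at least two blocks, hence by at least five elements. By Remark \ref{when}, Corollary \ref{sharp} applies, and \eqref{d-gaps} gives
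$$d(A)=\lceil\ell n/2\rceil+\lceil n/2\rceil-s(\ell,n).$$

The ends of $A$ are $-\ell n$ and $n$. We have $\omega(A)=0$ only for $\ell=1$, so \ref{E1} holds precisely when $\ell=1$ and $n$ is even. Condition \ref{E2} requires that $n$ be even and that the first gap have even length, so that $\ell\geq3$ is odd. In this situation the second gap has odd length, the corresponding repetition avoids both ends, and $N\geq6$. It is the only repetition precisely when $\ell=3$ or $n=2$. This proves \ref{K1}.

In \ref{K2}, the map $x\mapsto(x,x^\ell)$ gives $C_n(K)=C_\RR(A)$ for $A=\ell n-I(\ell-1,n)$. As above, Corollary \ref{sharp} applies. Since $\ell-1\geq2$ and $n\geq2$, we have $\omega(A)\geq1$. So $C_\RR(A)=d(A)$, and \eqref{d-gaps} gives the stated value.
\end{proof}

\begin{remark}
In degree $2k$, the bound $k(\ell+1)$ of \cite{Zal24} for $x^\ell y=1$, $\ell\geq2$, is therefore optimal exactly for $\ell\in\{2,3\}$. The bound $k\ell$ for $y=x^\ell$, $\ell\geq3$, is optimal exactly for $\ell=3$.
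\end{remark}

\subsection{The parity word does not determine the Carath\'eodory number}
Some hypothesis is needed in Corollary \ref{sharp}, and no other formula in terms of parities can replace it.

\begin{theorem}\label{example}
The sets $A=\{0,1,3,4,6,7,9\}$ and $A'=\{0,1,3,10,12,13,15\}$ both have parity word $\mathsf{EOOEEOO}$, and $d(A)=d(A')=5$. However,
$$C(A)=C_\RR(A)=4\qquad\text{and}\qquad C(A')=C_\RR(A')=5.$$
\end{theorem}

\begin{proof}
By Theorems \ref{main}, \ref{main-R} and \ref{lower}.\ref{L3}, it suffices to prove the following three claims.

\medskip
\noindent\textbf{Claim 1.} $C_\RR(A)\leq4$.
\medskip

Let $\beta$ have an $\RR$--representing measure and let $S=A\cup\{10\}$. We extend $\beta$ to a point of $\cM_S$ whose last moment is minimal. This is a boundary point, and a $\TT$--measure $\nu$ representing it has no atom at $\infty$. So $\nu$ is supported on the real zeros of some nonzero nonnegative $f\in V_S$.

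Suppose that $f$ has five real zeros. Then $f=p^2$, where $p$ has degree $5$ and five distinct real zeros. Write $p=p_0(x^3)+xp_1(x^3)+x^2p_2(x^3)$ with $\deg p_0,\deg p_1\leq1=\deg p_2$. No element of $S$ is congruent to $2$ modulo $3$, so $p_1^2+2p_0p_2=0$. Hence the zero $c$ of $p_2$ is a zero of $p_1$, and then also of $p_0$. Thus $x^3-c$ divides $p$, which is impossible. So $\nu$ has at most four atoms.

\medskip
\noindent\textbf{Claim 2.} $C(A)\leq4$.
\medskip

Let $\beta\neq0$ have an $\RR^*$--representing measure, and let $\nu$ and $f$ be as above. We may assume that $\nu=\rho\delta_0+\nu'$ with $\rho>0$ and $\nu'$ proper. Then $f=x^4g$, where $g\geq0$ has degree at most $6$ and contains neither $x$ nor $x^4$. If $g$ had three zeros in $\RR^*$, it would be the square of a cubic with these zeros. The two missing terms would force this cubic to have the form $c_0+c_3x^3$, which is impossible. Since also $\beta_4>0$, the measure $\nu'$ has one or two atoms.

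Let $\gamma(x):=(x^4,x^6,x^7,x^9)$. For distinct $s,t\in\RR^*$,
\begin{equation}\label{jacobian}
\gamma(s),\ \gamma'(s),\ \gamma(t),\ \gamma'(t)\quad\text{are linearly independent.}
\end{equation}
Otherwise some nonzero polynomial $(x-s)^2(x-t)^2(c_1x+c_0)$ would contain neither $x^4$ nor $x$. This gives $c_0=2(s+t)c_1$ and $st=4(s+t)^2$, contradicting $(s+t)^2>4st$.

For $z\in\RR^4$ and small $\eta$ we perturb $\nu'$ as follows. If $\nu'$ has two atoms, let $\nu'_{\eta,z}$ be obtained by adding $\eta^4z_1,\dots,\eta^4z_4$ to its two densities and two atoms. If $\nu'=\tau\delta_s$, let
$$\nu'_{\eta,z}:=(\tau+\eta^4z_1)\delta_{s+\eta^4z_2}+\eta^4z_3\delta_{z_4}.$$
All moments of $\nu'_{\eta,z}-\nu'$ are polynomials in $(\eta,z)$ divisible by $\eta^4$. Write those of orders $4,6,7,9$ as $\eta^4(\Lambda(z)+O(\eta))$. The equation $\Lambda(z)=(-\rho,0,0,0)$ has a solution $z^*$ at which the derivative of $\Lambda$ is invertible. In the first case this holds because $\Lambda$ is linear and, by \eqref{jacobian}, invertible. In the second case the identity
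$$\gamma(-2s)-1216\,\gamma(s)+192\,s\,\gamma'(s)=(-432s^4,0,0,0)$$
gives a solution with $z_3^*>0$ and $z_4^*=-2s$, and \eqref{jacobian} applies again.

By the inverse function theorem, for $w\in\RR^3$ near $w^*=(\rho,0,0)$ there is a $2$--atomic measure $\pi_w$, depending smoothly on $w$, whose moments of orders $0,1,3$ are $w$ and such that $\pi_{w^*}=\frac\rho2(\delta_1+\delta_{-1})$. Let $\pi_{\eta,w}$ be obtained by multiplying its atoms by $\eta$. Consider the seven equations stating that $\pi_{\eta,w}+\nu'_{\eta,z}$ represents $\beta$, and divide the one of order $a$ by $\eta^{\min\{a,4\}}$. The resulting system is smooth in $(\eta,w,z)$, and for $\eta=0$ it reads
$$w=w^*,\qquad\Lambda(z)=\Big(-\int x^4d\pi_w,0,0,0\Big).$$
Its solution $(w^*,z^*)$ is nondegenerate. By the implicit function theorem it persists for small $\eta>0$, and gives a proper measure for $\beta$ with four atoms.

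\medskip
\noindent\textbf{Claim 3.} $\uC(A')\geq5$.
\medskip

Let $S=\{0,1,3,10,12\}$. We first construct a nonnegative element of $V_S$ with three zeros in $\RR^*$. For $\tau\geq1$ there is a nonzero element of $V_S$ divisible by $(x-1)^2(x-\tau)^2$. By Descartes' rule, its five coefficients are nonzero and alternate in sign, and it has no further positive zeros. So there is exactly one such element $f_\tau$ with $f_\tau(0)=231$. It depends continuously on $\tau$, has positive leading coefficient, and is nonnegative on $[0,\infty)$. One checks that
$$f_1(x)=231-420x+220x^3-66x^{10}+35x^{12}.$$
Let $t>0$. If $t^2<\frac{21}{11}$, then $f_1(-t)=f_1(t)+40t(21-11t^2)>0$. If $t^2\geq\frac{21}{11}$, then $t^9>13$ and
$$f_1(-t)\geq231+\big(35t^{10}-220t\big)\Big(t^2-\frac{21}{11}\Big)>0.$$

As $\tau\to\infty$, the equations $f_\tau(\tau)=0$ and $\tau f_\tau'(\tau)-12f_\tau(\tau)=0$ show that the two highest coefficients of $f_\tau/\|f_\tau\|$ tend to $0$. So $f_\tau/\|f_\tau\|$ tends to a positive multiple of $2-3x+x^3$, which is negative at $-3$. By continuity, $\min_{x\leq0}f_\tau(x)=0$ for some $\tau>1$. This $f_\tau$ is nonnegative and vanishes at $1$, at $\tau$ and at some $u<0$. Since $d(S)=3$, Proposition \ref{descartes}.\ref{D1} for $\widehat S$ shows that it has no other zeros in $\TT$. By Proposition \ref{descartes}.\ref{D2} for $\{0,1,12\}$, the measure $\mu_0:=\delta_1+\delta_\tau+\delta_u$ is thus the only $\TT$--measure with its moments indexed by $S$.

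Take a proper measure whose moments of orders $13$ and $15$ are $1$ and $-1$. Multiply its atoms by $\lambda$ and its densities by $\lambda^{-25/2}$, and add $\mu_0$. As $\lambda\to\infty$, the moments indexed by $S$ tend to those of $\mu_0$, while the moments of orders $13$ and $15$ tend to $+\infty$ and $-\infty$. If $\uC(A')\leq4$, some sequence of proper measures with at most four atoms has the same limits. By the compactness property for $S$, along a subsequence three of the atoms tend to $1,\tau,u$, and their densities are bounded. The fourth atom alone would then have to produce both infinite limits. This is impossible, since its contributions to the moments of orders $13$ and $15$ have the same sign.
\end{proof}

\end{document}
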